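\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bd}[1]{\boldsymbol{#1}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Fq}[1][\bd{s}_l]{\mathbf{F}_q[#1]}
\newcommand{\Uq}{U_q(\widehat{\mathfrak{sl}}_n)}
\newcommand{\Up}{U_p(\widehat{\mathfrak{sl}}_l)}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\fini}{\hfill$\diamond$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{A short route to the canonical bases of higher-level $q$-deformed Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yvonne's theorem on a bar-invariant basis of the semi-infinite $q$-wedge space, and obtain by the same method a unitriangular, straightening-free algorithm for the canonical bases of all higher-level Fock spaces.
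\end{abstract}

\section{Introduction}

To each multi-charge $\bd{s}_l\in\mZ^l$ is attached an integrable $\Uq$-module $\Fq$, called a higher-level $q$-deformed Fock space. Uglov \cite{U} realized these modules inside a space $\Lambda^s$ of semi-infinite $q$-wedges, on which a second quantum group $\Up$ and a Heisenberg algebra also act. He defined their canonical bases by means of a bar involution, whose evaluation calls for the straightening of long wedges.

Yvonne \cite{Y} showed how to avoid this straightening. His main theorem \cite[Thm.~3.11]{Y} says that certain monomials in the generators of the three algebras, applied to vacuum vectors, form a bar-invariant basis of $\Lambda^s$. Its proof rests on
\begin{enumerate}
\item Uglov's decomposition of $\Lambda^s$ under the three algebras \cite[Thm.~4.8]{U}, a $q$-analogue of Frenkel's level-rank duality;
\item Jacon's monomial basis of the irreducible modules \cite{J}, obtained from the description of their crystals in \cite{FLOTW} and from Lusztig's $a$-function.
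\end{enumerate}
To get an algorithm, he evaluates the Heisenberg operators using the affine Weyl group, a formula of Uglov for dominant multi-charges and the ribbon formula of Leclerc and Thibon. He then inverts a matrix that is not triangular.

We prove Yvonne's theorem (Thm.~\ref{thm_basis}) without using 1 or 2. A wedge is viewed as a set of beads on a cylinder, and there are three steps. Counting beads in quadrants shows that Jacon's monomials are unitriangular (Prop.~\ref{prop_triangular}). An $\mathfrak{sl}_2$ argument shows that the leading term of a highest weight vector for $\Up$ is cylindric (Lemma~\ref{lemma_singular}). A count shows that Jacon's monomials and the Heisenberg algebra supply as many highest weight vectors as there are cylindric terms (Lemma~\ref{lemma_count}). The inputs are the construction of $\Lambda^s$, with its actions and involution, and the complete reducibility of integrable modules.

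The first step alone yields an algorithm. Once enough empty columns are inserted in the cylinder, \emph{every} finite wedge is the leading term of a Jacon monomial. This gives an explicit unitriangular bar-invariant basis of every $\Fq$ (Thm.~\ref{thm_triangular}), to which the reduction of Lascoux, Leclerc and Thibon \cite{LLT} applies. The second quantum group, the Heisenberg algebra and the matrix inversion all disappear from the algorithm. We make no claim about running time: our monomials become long when the charges are far apart.

Several ingredients have earlier sources. The periodic abacus and the decomposition in Lemma~\ref{lemma_count} are found in Tingley's work \cite{T}. Lemma~\ref{lemma_singular} is a counterpart, for vectors, of Gerber's result that cylindric multipartitions are the sources of the dual crystal \cite{G}. Lemma~\ref{lemma_step} is due to Jacon, and the quadrant order, which replaces his $a$-function, is modelled on that of \cite{BLM}. The insertion of empty runners goes back to James and Mathas \cite{JM}; see \cite{DP} for higher levels. With more columns than beads, our monomials are close relatives of the recursion for parabolic Kazhdan--Lusztig polynomials \cite{S}, which by \cite{U} also determines the canonical bases. Fayers \cite{F} gave an algorithm of the same type as \cite{LLT} for tensor products of level one irreducible modules, and Webster \cite{W} obtained triangular bar-invariant vectors by categorification.

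\medskip
\noindent\emph{Notation.} We fix integers $n,l\geq1$ and $s$, and put $p=-q^{-1}$. The set of partitions is $\Pi$. We write $U$ and $\dot U$ for the subalgebras of $\Uq$ and $\Up$ generated by $e_i,f_i,t_i^{\pm1}$ and by $\dot e_j,\dot f_j,\dot t_j^{\pm1}$. If $n=1$ (resp.\ $l=1$), then $U$ (resp.\ $\dot U$) is $\mQ(q)$ and has no generators.

\section{Higher-level $q$-deformed Fock spaces}

This section restates the constructions of \cite[\S\S3--4]{U} in terms of beads.

\subsection{Configurations on a cylinder}

The elements of $C_{n,l}=\mZ^2/\mZ(n,-l)$ are called \emph{cells}. The first coordinate increases to the right and the second upwards. There are $n$ columns and $l$ rows, indexed modulo $n$ and $l$, and each is a copy of $\mZ$. A cell can be written uniquely as $(a+nu,b)$ with $1\leq a\leq n$, $1\leq b\leq l$ and $u\in\mZ$. Its \emph{layer} is $u$ and its \emph{label} is $a+n(b-1)+nlu$. The label is a bijection $C_{n,l}\to\mZ$ that increases to the right and upwards.

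A \emph{configuration} $S$ is a set of cells, called \emph{beads}; the other cells are \emph{holes}. We also regard $S$ as a periodic subset of $\mZ^2$. We require that $S$ be finite or \emph{semi-infinite}, the latter meaning that all cells of very negative label are beads and all cells of very large label are holes. If the beads have labels $k_1>k_2>\cdots$, then $\ket S$ denotes the ordered wedge $u_{k_1}\wedge u_{k_2}\wedge\cdots$.

The configurations with $R$ beads index the standard basis of the finite wedge space $\Wedge^R[n,l]$. Those with $k_i=s+1-i$ for $i\gg0$ index the standard basis of $\Lambda^s$, and their \emph{degree} is $\deg S=\sum_i(k_i-s-1+i)$. We write $T<S$ if the cell of largest label at which $S$ and $T$ differ is a bead of $S$. The \emph{leading term} of a nonzero vector is the largest configuration occurring in it.

Let $S$ be semi-infinite. For $1\leq b\leq l$, the $j$-th bead from the right in row $b$ is at $x=\lambda^{(b)}_j+s_b+1-j$, for a unique partition $\lambda^{(b)}$ and integer $s_b$. We write $\ket S=\ket{\bd\lambda_l,\bd s_l}$, and call $\bd s_l$ the \emph{multi-charge} and $|S|=|\bd\lambda_l|$ the \emph{size} of $S$. The Fock space $\Fq\subset\Lambda^s$, where $s=s_1+\cdots+s_l$, is spanned by the configurations of multi-charge $\bd s_l$. Reading columns in place of rows gives a second notation $\ket S=\ket{\bd\lambda_n,\bd s_n}^\bullet$.

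We extend every multi-charge to a sequence $(s_y)_{y\in\mZ}$ by $s_{y+l}=s_y-n$. Let $A_{l,n}(s)$ be the set of multi-charges of sum $s$ for which this sequence is weakly decreasing. For $\bd r_l\in A_{l,n}(s)$, the configuration of $\ket{\bd\emptyset_l,\bd r_l}$ is closed under going left and going down. Hence $\ket{\bd\emptyset_l,\bd r_l}=\ket{\bd\emptyset_n,\bd r_n}^\bullet$ for some $\bd r_n\in A_{n,l}(s)$.

\subsection{The three actions on $\Lambda^s$}

Fix $i$. Put the sign $+1$ at height $y$ if $(i,y)$ is a bead and $(i+1,y)$ a hole, and the sign $-1$ if $(i,y)$ is a hole and $(i+1,y)$ a bead. Changing $+$ into $-$ moves a bead one step to the right, that is, adds an $i$-node. By \emph{transposition} we mean the exchange of rows with columns, $n$ with $l$, $q$ with $p$, and $U$ with $\dot U$.

\begin{prop}[\cite{U}]\label{prop_actions}\leavevmode
\begin{enumerate}
\item[\rm(i)] The operator $f_i$ changes one $+$ into $-$ in all possible ways, with coefficient $q^{\sigma}$, where $\sigma$ is the sum of the signs above it. The operator $e_i$ changes one $-$ into $+$, with coefficient $q^{-\sigma}$, where $\sigma$ is the sum of the signs below it. The operator $t_i$ multiplies by $q^\sigma$, where $\sigma$ is the sum of all the signs. The algebra $\dot U$ acts by the transposed rules.
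\item[\rm(ii)] There are operators $B_m$ $(m\neq0)$ with $[B_m,B_{m'}]=\delta_{m,-m'}\gamma_m$, where $\gamma_m$ is a nonzero scalar. The operator $B_m$ preserves $\Fq$ and lowers sizes by $nm$, and the transposed statement also holds.
\item[\rm(iii)] The actions of $U$, $\dot U$ and the Heisenberg algebra generated by the $B_m$ commute with one another.
\end{enumerate}
\end{prop}

The rules in (i) are those of a tensor power of the two-dimensional $U_q(\mathfrak{sl}_2)$-module. In particular, the divided power $f_i^{(d)}$ changes $d$ signs $+$ into $-$ in all possible ways. Each changed sign contributes $q^\sigma$, where $\sigma$ is the sum of the unchanged signs above it. For $\mu\in\Pi$ we put $B_{\pm\mu}=\prod_jB_{\pm\mu_j}$.

As a $\Up$-module, $\Lambda^s$ is a direct sum of Fock spaces, which are integrable with weights bounded above. It is therefore a direct sum of irreducible highest weight modules \cite[Thm.~6.2.2]{L}.

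\subsection{The involution and the canonical bases}

We never apply the straightening relations \cite[Prop.~3.16]{U}, but we need to know their shape. They express $u_k\wedge u_{k'}$, for $k\leq k'$, through ordered wedges that have labels between $k$ and $k'$ and use the same two rows and the same two columns. Written in the coordinates $(a,b,u)$, they depend only on the relative order of the two $a$'s, the relative order of the two $b$'s, and differences of layers.

For any wedge $w=u_{k_1}\wedge\cdots\wedge u_{k_R}$, ordered or not, let $\kappa$ (resp.\ $\dot\kappa$) be the number of pairs of factors in the same column (resp.\ row). The bar involution of $\Wedge^R[n,l]$ sends $q$ to $q^{-1}$ and is given by
\begin{equation}\label{eq_bar}
\overline w=(-q)^{\dot\kappa}q^{-\kappa}\,u_{k_R}\wedge\cdots\wedge u_{k_1}.
\end{equation}
On $\ket S\in\Lambda^s$ it is defined by applying (\ref{eq_bar}) to the first $R$ factors, for any $R\geq\deg S$. In both spaces $\overline{\ket S}-\ket S$ is a combination of configurations $T<S$. On $\Lambda^s$ the involution preserves multi-charges, degrees and sizes, and commutes with $f_i$, $\dot f_j$ and $B_{-m}$ $(m>0)$. For $\epsilon=\pm1$, the canonical basis vector $G^\epsilon(S)$ is the unique bar-invariant vector in $\ket S+\sum_Tq^\epsilon\mZ[q^\epsilon]\ket T$. Its leading term is $S$.

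On a finite wedge, $f_i$ acts through the coproduct:
\begin{equation}\label{eq_coproduct}
f_iw=\sum_{j:\ \varepsilon_j=1}q^{\varepsilon_1+\cdots+\varepsilon_{j-1}}\,w^{(j)}.
\end{equation}
Here $\varepsilon_j$ is $1$, $-1$ or $0$ according as the $j$-th factor lies in column $i$, in column $i+1$ or elsewhere, and $w^{(j)}$ is $w$ with the $j$-th factor moved one step to the right.

\begin{lemma}\label{lemma_finite}\leavevmode
\begin{enumerate}
\item[\rm(i)] On $\Wedge^R[n,l]$, the operator $f_i$ commutes with the involution and acts on ordered wedges as in Proposition~\ref{prop_actions}\,{\rm(i)}.
\item[\rm(ii)] Let $N\geq n$ and $u_0\in\mZ$. The map $\iota:(a+nu,b)\mapsto(a+N(u-u_0),b)$ from $C_{n,l}$ to $C_{N,l}$ induces an embedding $\Wedge^R[n,l]\to\Wedge^R[N,l]$ that commutes with the involutions.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Passing from $w$ to $w^{(j)}$ keeps $\dot\kappa$ and lowers $\kappa$ by $\sum_{j'\neq j}\varepsilon_{j'}$. So the reversal of $w^{(j)}$ has coefficient $(-q)^{\dot\kappa}q^{-\kappa}q^{\varepsilon_{j+1}+\cdots+\varepsilon_R}$ in both $\overline{f_iw}$ and $f_i\overline w$. For the second assertion, append to $w$ a semi-infinite tail $w'$ far below it. Then $f_i(w\wedge w')=f_iw\wedge w'+t_iw\wedge f_iw'$, and the coefficient for moving a bead of $w$ involves only the signs above that bead.

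(ii) The map $\iota$ preserves $a$, $b$, differences of layers and the order of labels. It therefore respects the straightening relations and (\ref{eq_bar}).
\end{proof}

\section{Computation of the canonical bases}

\subsection{Jacon's monomials}\label{section_Jacon}

Let $S$ be a configuration and $(s_y)$ a sequence of integers with $s_{y+l}=s_y-n$. If $S$ is semi-infinite, we always take its own multi-charge. If $S$ is finite, the sequence is ours to choose. Define a function on the cylinder by
\begin{equation}
h(x,y)=x-s_y+\sharp\{x'>x\mid(x',y)\in S\}.
\end{equation}
Then
\begin{equation}\label{eq_h}
h(x,y)-h(x-1,y)=\begin{cases}0&\text{if $(x,y)$ is a bead,}\\1&\text{if $(x,y)$ is a hole.}\end{cases}
\end{equation}
If $S$ is semi-infinite, $h(x,y)$ counts the holes of row $y$ at or to the left of $x$, and its values on the beads are the parts of $\bd\lambda_l$. Let $S_0$ be obtained from $S$ by sliding each bead $h$ steps to the left, so that the beads of row $y$ are at $s_y,s_y-1,\ldots$

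\begin{definition}
We call $S$ \emph{cylindric} if $h\geq0$ on the beads and $h(x,y)\leq h(x,y+1)$ for all $x,y$. We call it \emph{FLOTW} if, in addition, for each $m\geq1$ some column contains no bead with $h=m$. \fini
\end{definition}

Let $S\neq S_0$ be FLOTW. Let $m_i$ be the maximum of $h$ on the beads of column $i$, or $0$ if there are none. The $m_i$ are not all equal, since their maximum is positive. Take the least $i\in\{0,\ldots,n-1\}$ such that $m_i<m_{i+1}=\max_jm_j$, and let $X$ be the set of beads of column $i+1$ with $h>m_i$. By (\ref{eq_h}), each of them has a hole on its left. Let $S'$ be obtained by moving the beads of $X$ one step to the left.

\begin{lemma}\label{lemma_step}
The configuration $S'$ is FLOTW. In $S$, the beads of $X$ are higher than all the other beads of columns $i$ and $i+1$.
\end{lemma}

\begin{proof}
If $(i+1,y)\in X$, then $h(i,y)=h(i+1,y)>m_i$, while $h\leq m_i$ on the other beads of the two columns. Since $h$ weakly increases upwards, this gives the second assertion.

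Passing to $S'$ lowers $h$ by $1$ at the cells to which beads are moved, and changes it nowhere else. So cylindricity could fail only if $(i+1,y)\in X$, $(i+1,y-1)\notin X$ and $h(i,y-1)=h(i,y)$. In that case $h(i+1,y-1)>m_i$, so $(i+1,y-1)$ is a hole. Then (\ref{eq_h}) gives $h(i+1,y-1)=h(i+1,y)+1$, contradicting the cylindricity of $S$.

If $m>m_i$, column $i+1$ of $S'$ has no bead with $h=m$. If $1\leq m\leq m_i$, the columns having such a bead are the same in $S$ and $S'$: new ones can appear only for $m=m_i$, and only in column $i$, which already had one.
\end{proof}

The sum of $h$ over the beads decreases from $S$ to $S'$. We can thus define \emph{Jacon's monomial} by
\begin{equation}
F(S_0)=1,\qquad F(S)=f_i^{(\sharp X)}F(S').
\end{equation}

Let $Q_S(x,y)$ be the number of beads of $S\subset\mZ^2$ in the quadrant $[x,\infty)\times[y,\infty)$; it is finite. Write $T\preceq S$ if $Q_T\leq Q_S$ everywhere. If $S\neq T$, then at the cell of largest label where they differ, $Q_S-Q_T$ equals $1$ or $-1$ according as this cell is in $S$ or in $T$. Hence $\preceq$ is a partial order, and $T\prec S$ implies $T<S$.

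\begin{prop}\label{prop_triangular}
If $S$ is FLOTW, finite or semi-infinite, then
\[
F(S)\ket{S_0}\in\ket S+\sum_{T\prec S}\mZ[q,q^{-1}]\,\ket T.
\]
\end{prop}

\begin{proof}
Assume by induction that this holds for $S'$, and put $d=\sharp X$. By Lemma~\ref{lemma_step}, $S$ arises from $S'$ by changing the $d$ highest signs, so it has coefficient $1$ in $f_i^{(d)}\ket{S'}$. Let $T$ arise from some $T'\preceq S'$ by moving $d$ beads from column $i$ to column $i+1$. It suffices to show that $T\preceq S$, with equality only if $T'=S'$.

The move does not affect $Q(x,y)$ for $x\not\equiv i+1 \pmod n$, so $Q_T\leq Q_S$ there. It increases $Q(i+1,y)$ by the number of moved beads of height at least $y$. Let $y_0$ be the height of the lowest bead of $X$. For $y\leq y_0$ we have
\[
Q_T(i+1,y)\leq Q_{T'}(i+1,y)+d\leq Q_{S'}(i+1,y)+d=Q_S(i+1,y).
\]
For $y>y_0$, column $i$ of $S$ has no bead of height at least $y$, so
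\[
Q_T(i+1,y)\leq Q_T(i,y)\leq Q_S(i,y)=Q_S(i+1,y).
\]
Thus $T\preceq S$. If $T=S$, then $T'$ is obtained from $S$ by moving back some $d$ beads of column $i+1$, while $S'$ is obtained by moving back the $d$ highest. Hence $Q_{T'}\geq Q_{S'}$, and so $T'=S'$.
\end{proof}

\subsection{Yvonne's basis of $\Lambda^s$}\label{section_basis}

In this subsection all configurations are semi-infinite.

\begin{lemma}\label{lemma_singular}
If $0\neq v\in\Fq$ is killed by every $\dot e_j$, then its leading term $S$ is cylindric. In particular $\bd s_l\in A_{l,n}(s)$.
\end{lemma}

\begin{proof}
If $l=1$, then $h(x,y+1)=h(x+n,y)\geq h(x,y)$. Let $l\geq2$, fix $(x,y)$, and put $\dot e=\dot e_{y\bmod l}$. Let $E$ be the set of cells of rows $y$ and $y+1$ with first coordinate at most $x$. Let $v'\neq0$ be the part of $v$ supported on the configurations that agree with $S$ outside $E$.

Consider a term of $\dot ev$ that agrees with $S$ outside $E$, and a term $T$ of $v$ that produces it. Suppose this happens by a move $(x',y+1)\to(x',y)$ with $x'>x$. Then $(x',y+1)$ is a bead of $T$ and a hole of $S$. Moreover $S$ and $T$ can differ elsewhere only at $(x',y)$ and in $E$, where the labels are smaller. So $T>S$, which is impossible. Hence the move takes place in $E$, and $T$ occurs in $v'$.

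The coefficient of a move in $E$ involves only the signs in $E$. Therefore $v'$ is a highest weight vector for $U_p(\mathfrak{sl}_2)$ acting on the signs in $E$. This action is a direct sum of finite-dimensional modules, so the weight of $v'$ is nonnegative. That weight is the sum of the signs in $E$, namely $h(x,y+1)-h(x,y)$. Thus $S$ is cylindric, and taking $x\gg0$ gives $s_y\geq s_{y+1}$.
\end{proof}

For $\bd r_l\in A_{l,n}(s)$, let $\mathcal F(\bd r_l)$ be the set of FLOTW configurations of multi-charge $\bd r_l$.

\begin{lemma}\label{lemma_count}
There is a bijection $S\mapsto(S^\circ,\mu)$ from the cylindric configurations of multi-charge $\bd r_l$ onto $\mathcal F(\bd r_l)\times\Pi$, such that $|S|=|S^\circ|+n|\mu|$.
\end{lemma}

\begin{proof}
For $m\geq1$, let $K_m\subset S_0$ be the set of cells to which the beads with $h<m$ slide. This encodes the configurations of multi-charge $\bd r_l$ bijectively by the chains $K_1\subset K_2\subset\cdots$ of left-justified semi-infinite configurations that are eventually equal to $S_0$. We have $|S|=\sum_m\sharp(S_0\setminus K_m)$, and the beads with $h=m$ form the translate of $K_{m+1}\setminus K_m$ by $(m,0)$. In each row, the $m$-th hole of $S$ from the left lies $m$ steps to the right of the last cell of $K_m$. So $S$ is cylindric if and only if every $K_m$ is closed under going down.

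In that case, let $g_m$ be the least number of cells of $K_{m+1}\setminus K_m$ in a column. Then $S$ is FLOTW if and only if all $g_m$ vanish. Translate each $K_m$ upwards by $g_m+g_{m+1}+\cdots$. This lowers the number of cells of $K_{m+1}\setminus K_m$ in every column by $g_m$, so the new chain encodes some $S^\circ\in\mathcal F(\bd r_l)$. Let $\mu$ have $g_m$ parts equal to $m$. Each unit translation adds $n$ cells to $K_m$, whence $|S|-|S^\circ|=n|\mu|$. Translating downwards gives the inverse map.
\end{proof}

Sections~\ref{section_Jacon} and~\ref{section_basis} use no property of the labels except that they increase to the right and upwards. Their statements can therefore be transposed. Let $\dot{\mathcal F}(\bd r_l)$ and $\dot F(T)\in\dot U$ be the transposes of $\mathcal F(\bd r_l)$ and $F(S)$, formed with the multi-charge $\bd r_n$ such that $\ket{\bd\emptyset_n,\bd r_n}^\bullet=\ket{\bd\emptyset_l,\bd r_l}$.

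\begin{thm}[{\cite[Thm.~3.11]{Y}}]\label{thm_basis}
The vectors
\[
\dot F(T)\,F(S)\,B_{-\mu}\ket{\bd\emptyset_l,\bd r_l}\qquad
\bigl(\bd r_l\in A_{l,n}(s),\ S\in\mathcal F(\bd r_l),\ T\in\dot{\mathcal F}(\bd r_l),\ \mu\in\Pi\bigr)
\]
are bar-invariant and form a basis of $\Lambda^s$. The three operators may be written in any order.
\end{thm}

\begin{proof}
The last assertion is Proposition~\ref{prop_actions}\,(iii). Put $v=\ket{\bd\emptyset_l,\bd r_l}$. It is the only standard vector of size $0$ in $\Fq[\bd r_l]$, so it is bar-invariant. Hence so are all the listed vectors.

Let $Z[\bd s_l]$ be the subspace of $\Fq$ killed by all the $\dot e_j$. The space of all highest weight vectors for $\dot U$ is the direct sum of the $Z[\bd s_l]$, and by Lemma~\ref{lemma_singular} only the $\bd r_l\in A_{l,n}(s)$ contribute.

\smallskip
\emph{Step 1: the vectors $F(S)B_{-\mu}v$ form a basis of $Z[\bd r_l]$.} They lie in $Z[\bd r_l]$ because $v$ does. Since $B_mv=0$ for $m>0$, the Heisenberg relations show that, for $|\nu|\geq|\mu|$, the vector $B_\nu B_{-\mu}v$ is zero if $\nu\neq\mu$ and is a nonzero multiple of $v$ if $\nu=\mu$. Let $w=\sum c_{S,\mu}F(S)B_{-\mu}v$ with coefficients not all zero, and let $\nu$ be a partition of largest size that occurs. Then $B_\nu w$ is a nonzero multiple of $\sum_Sc_{S,\nu}F(S)v$. By Proposition~\ref{prop_triangular},
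\begin{equation}\label{eq_extract}
B_\nu w\neq0.
\end{equation}
So the vectors are linearly independent.

Now fix $d$, and consider the vectors of $Z[\bd r_l]$ supported on configurations of size at most $d$. By Lemma~\ref{lemma_singular}, the dimension of this space is at most the number of cylindric configurations of multi-charge $\bd r_l$ and size at most $d$. The space contains the $F(S)B_{-\mu}v$ with $|S|+n|\mu|\leq d$, and by Lemma~\ref{lemma_count} there are exactly that many of them. So they span it.

\smallskip
\emph{Step 2: the $F(S)v$ form a basis of $Uv$, and the $\dot F(T)v$ form a basis of $\dot Uv$.} A vector $w\in Uv$ lies in $Z[\bd r_l]$ and is killed by $B_\nu$ for all $\nu\neq\emptyset$. By Step~1 and (\ref{eq_extract}), it is a combination of the $F(S)v$. The second assertion is the transpose of the first.

\smallskip
\emph{Step 3.} By complete reducibility, $\Lambda^s$ is the direct sum of the irreducible modules $\dot Uw$, where $w$ runs over the bases of Step~1. Each $\dot t_j$ acts on $\Fq[\bd r_l]$ by a scalar, so for $w\in Z[\bd r_l]$ there is an isomorphism $\dot Uv\to\dot Uw$ sending $v$ to $w$. By Step~2, the $\dot F(T)w$ form a basis of $\dot Uw$.
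\end{proof}

\begin{remark}
We check that this is exactly the basis of \cite{Y}. A bead of column $i+1$ with $h=m\geq1$ is a part $m$ whose last node has residue $i$. So $X$ is Jacon's set of removable $i$-nodes, and $F(S)$ is the element of \cite[Def.~3.4]{Y}.

There, the monomials are formed with the multi-charge $\bd v_l$ that has the same residues as $\bd r_l$ and satisfies $n>v_1\geq\cdots\geq v_l\geq0$. Its entries are $l$ consecutive terms of the sequence $(r_y)$. Hence a vertical translation maps $\mathcal F(\bd r_l)$ onto $\mathcal F(\bd v_l)$ without changing $F$.

Finally, the index set in \cite{Y} is the vertex set $\Pi^\circ$ of the crystal of $M=U\ket{\bd\emptyset_l,\bd v_l}$. The equality $\Pi^\circ=\mathcal F(\bd v_l)$ is \cite[Thm.~2.10]{FLOTW}, but it also follows from our proof. Indeed, the $G^+(S)$ with $S\in\Pi^\circ$ are the global crystal basis of $M$ \cite{U}, so $\Pi^\circ$ is the set of leading terms of $M$. By Step~2 and Proposition~\ref{prop_triangular}, so is $\mathcal F(\bd v_l)$. The same remarks apply to $\dot F$. \fini
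\end{remark}

\subsection{A unitriangular bar-invariant basis of $\Fq$}

Let $S$ be any semi-infinite configuration, with any multi-charge $\bd s_l$ of sum $s$. Choose $u_0\in\mZ$ such that
\[
R:=s-nlu_0\geq\max(n,\deg S),\qquad\text{and put}\quad N:=R+1.
\]
Then $S$ consists of the set $\Sigma$ of all cells in the layers below $u_0$, together with $R$ further beads. With $\iota$ as in Lemma~\ref{lemma_finite}, put $\hat S=\iota(S\setminus\Sigma)\subset C_{N,l}$. All beads of $\hat S$ lie in layers $\geq0$. Let $R_y$ be the number of them in row $y$. To define $h$ for $\hat S$, we use the sequence $(c_y)$ given by
\[
c_1=0,\qquad c_{b+1}=c_b-R_b\quad(1\leq b<l),\qquad c_{y+l}=c_y-N.
\]

With this choice \emph{$\hat S$ is FLOTW}. Indeed $h>0$ on its beads, since $c_b\leq0$ for $1\leq b\leq l$. Next, $c_y-c_{y+1}\geq R_y$ for all $y$, so that
\[
h(x,y+1)-h(x,y)\geq c_y-c_{y+1}-R_y\geq0.
\]
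Finally some column is empty, because $R<N$. We can therefore form the monomial $F(\hat S)\in U_q(\widehat{\mathfrak{sl}}_N)$.

\begin{thm}\label{thm_triangular}
Every configuration occurring in $F(\hat S)\ket{\hat S_0}$ has the form $\iota(T\setminus\Sigma)$, where $T\supset\Sigma$ has the same multi-charge and degree as $S$. Let $W(S)\in\Fq$ be obtained by replacing each $\ket{\iota(T\setminus\Sigma)}$ with $\ket T$. Then $W(S)$ is bar-invariant, and
\[
W(S)\in\ket S+\sum_{T<S}\mZ[q,q^{-1}]\,\ket T.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop_triangular}, $\hat S$ occurs with coefficient $1$, and every term $\hat T$ satisfies $\hat T\preceq\hat S$. All terms arise from $\hat S_0$ by the same numbers of moves of each residue. So they have the same number of beads in each row, the same number in each column, and the same sum of layers. In particular they avoid the columns $n+1,\ldots,N$.

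A bead in layer $u$ contributes $\max(u,0)$ to $Q(N+1,1)$. Summing over beads,
\[
\sum_{\hat T}\max(u,0)=Q_{\hat T}(N+1,1)\leq Q_{\hat S}(N+1,1)=\sum_{\hat S}u=\sum_{\hat T}u.
\]
So $\hat T$ lies in layers $\geq0$. This proves the first assertion and the triangularity.

The configuration $\hat S_0$ is a staircase in layer $-1$. It has at most one bead in each column, and the higher rows lie further to the left. It is thus the smallest configuration in that layer with its row and column counts. Straightening preserves these counts and does not leave the layer, so $\ket{\hat S_0}$ is bar-invariant by unitriangularity. By Lemma~\ref{lemma_finite}, so are $F(\hat S)\ket{\hat S_0}$ and its preimage $w\in\Wedge^R[n,l]$. Now $W(S)=w\wedge u_{s-R}\wedge u_{s-R-1}\wedge\cdots$ has degree at most $R$, so it is bar-invariant too.
\end{proof}

\subsection{The algorithm}

Fix $\bd s_l$, a degree and $\epsilon=\pm1$. Treat the finitely many configurations $S$ of this multi-charge and degree in increasing order, as follows.
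\begin{enumerate}
\item Compute $v=W(S)$. This uses only the rule for $f_i^{(d)}$ given after Proposition~\ref{prop_actions}.
\item For each $T<S$, in decreasing order, subtract $\gamma\,G^\epsilon(T)$ from $v$. Here $\gamma$ is the unique bar-invariant Laurent polynomial that is congruent modulo $q^\epsilon\mZ[q^\epsilon]$ to the current coefficient of $\ket T$ in $v$.
\end{enumerate}
The resulting vector is bar-invariant and lies in $\ket S+\sum_{T<S}q^\epsilon\mZ[q^\epsilon]\ket T$, so it is $G^\epsilon(S)$. Both canonical bases of every $\Fq$ are thus computed without straightening a wedge.

\section{Examples}

\begin{example}
Take $n=2$, $l=1$, $s=2$ and degree $2$. With $u_0=0$ we have $R=2$ and $N=3$. The partitions $(2)$ and $(1,1)$ give $\hat S=\{1,5\}$ and $\hat S=\{2,4\}$, and in both cases $\hat S_0=\{-1,0\}$. We find
\begin{align*}
f_1f_0^{(2)}f_2^{(2)}f_1f_0\,\ket{\hat S_0}&=\ket{\{1,5\}}+q\,\ket{\{2,4\}},\\
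f_0f_1f_2f_0f_1f_2f_0\,\ket{\hat S_0}&=\ket{\{2,4\}}.
\end{align*}
Hence $G^+((2))=\ket{(2)}+q\ket{(1,1)}$ and $G^+((1,1))=\ket{(1,1)}$. The second vector comes from a monomial, although $(1,1)$ is not $2$-regular. \fini
\end{example}

\begin{example}
Take $n=l=2$, $\bd s_l=(0,0)$ and degree $3$. With $u_0=-1$ we have $R=4$ and $N=5$. We list the beads of row $1$ and then those of row $2$. The multipartitions $(\emptyset,(1))$ and $((1),\emptyset)$ give $\hat S=[1,2\,;1,6]$ and $\hat S=[1,6\,;1,2]$, and $\hat S_0=[-1,0\,;-3,-2]$. We find
\begin{align*}
f_0^{(3)}f_4^{(3)}f_3^{(2)}f_2f_1^{(2)}f_0^{(2)}f_4f_2f_3\,\ket{\hat S_0}&=\ket{[1,2\,;1,6]}+q\,\ket{[1,6\,;1,2]},\\
f_0^{(3)}f_4^{(3)}f_1f_3^{(2)}f_0f_2^{(2)}f_1f_4f_0f_3\,\ket{\hat S_0}&=\ket{[1,6\,;1,2]}.
\end{align*}
Hence $G^+(\emptyset,(1))=\ket{\emptyset,(1)}+q\ket{(1),\emptyset}$ and $G^+((1),\emptyset)=\ket{(1),\emptyset}$, in agreement with Uglov's tables. Here $((1),\emptyset)$ is not cylindric before the empty columns are inserted. \fini
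\end{example}

\end{document}
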